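\documentclass[letterpaper,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\Pc{P_{\rm c}}
\def\Pt{P_{\rm c}^{\triangle}}
\def\Vt{V_{\triangle}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\K{\mathcal{K}}
\def\isr{{\rm ISR}}

\begin{document}
\title{The Triangular Lattice as the Exact Worst Case:\\
Sharp Bounds on the SINR Distribution in Hard-Core Cellular Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Base stations are kept a minimum distance apart, but the distribution of the signal-to-interference-plus-noise ratio (SINR) of such hard-core networks is mostly studied by simulation or in asymptotic regimes. We determine exactly what the minimum distance guarantees. In every hard-core network, at every SINR threshold and every noise level, each single cell covers at least as much area as a cell of the triangular lattice with the same minimum distance. Consequently, a stationary hard-core network whose intensity is $\eta$ times that of this lattice has a success probability at least $\eta$ times that of the lattice. For every $\eta$ and every threshold, this is the exact infimum. The results hold for all path loss exponents $\alpha>2$ if the interferers do not fade, and for $2<\alpha\le4$ under Rayleigh fading with or without log-normal shadowing.

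The proof compares the network and the lattice at pairs of user locations through a maximum principle for the heat equation. As applications, we obtain the optimal interference bound for a user at a given distance from its base station, up to half the minimum distance, and bounds on the deployment gain, the meta distribution and the ergodic rate.
\end{abstract}

\section{Introduction}
\subsection{Motivation}
Guo and Haenggi \cite{GH} proposed to describe a general cellular network by the horizontal gap between its SINR distribution and that of the Poisson point process (PPP), which is known in closed form \cite{ABG}. They proved that the gap has a limit as the threshold tends to zero, the asymptotic deployment gain (ADG). For their non-Poisson models the value of the limit is found by simulation, and so is the behavior at any fixed threshold. The obstacle is that these models have no usable generating functional. This applies in particular to hard-core processes, which model the fact that base stations (BSs) are not built next to each other.

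In this paper, we do not fix a model. We ask what the hard-core distance and the intensity alone imply about the entire SINR distribution, and we find the exact answer. It is given by the triangular lattice.

It is tempting to deduce such a statement from the fact that this lattice is the densest packing. That argument fails, because the lattice does not maximize the number of interferers within a given distance. With hard-core distance $1$, a BS can have seven neighbors within distance $1.16$, placed on a regular heptagon, whereas a lattice point has six. Interferers thus cannot be matched one by one or ring by ring, and for $\alpha$ close to $2$ most of the interference comes from far away.

\subsection{Related Work}
Haenggi \cite{MISR} expressed the ADG through the mean interference-to-signal ratio, and Ganti and Haenggi \cite{GaH} found the corresponding gain at high thresholds. Both results are asymptotic. Outer bounds on the covered regions of a given deployment are derived in \cite{Qcells}. In \cite{Lattice}, the triangular lattice is taken as an upper bound on the interference under carrier sensing, on the grounds that it is the densest packing.

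The closest work is the spatial network calculus of Feng and Baccelli \cite{FB} and its cellular version by Feng, Baccelli and Rosenberg \cite{FBR}. They bound the interference in any hard-core network by counting the BSs in concentric disks, and \cite{FBR} notes that the best count is given by a difficult packing problem. Their bounds allow any bounded non-increasing path loss function, but they are not attained for the power law.

In discrete geometry, Cohn and Kumar \cite{CK} conjectured that the triangular lattice minimizes the average energy at fixed density for all mixtures of Gaussian potentials. A proof is given in the recent preprint \cite{OAI}. We work with the same class of functions, but we need upper bounds, valid at individual locations and at fixed minimum distance. We do not use \cite{OAI}.

Two ingredients of our proof are classical. The description of a cell as a disk with disjoint segments removed comes from the proof of the planar packing theorem \cite{FT}. The comparison of a heat flow with that of a model space goes back to Cheeger and Yau \cite{CY}, and maximum principles for functions of two points are used, e.g., by Andrews and Clutterbuck \cite{AC}.

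\subsection{Contributions}
We establish the following results.
\begin{itemize}
\item We order user locations in different networks by two distances and show that this order controls the interference at every location (Theorem \ref{th:point}).
\item We prove that every cell of a hard-core network performs at least as well as a hexagonal cell, at all thresholds simultaneously (Theorem \ref{th:cell}).
\item We find the exact lower envelope of the success probabilities of all stationary hard-core processes of a given intensity (Theorem \ref{th:env}).
\item We derive link-level guarantees and bounds on the deployment gain and the ergodic rate.
\end{itemize}
These results concern the worst case. It is widely believed that the triangular lattice is also the \emph{best} deployment of a given intensity, with the largest ADG \cite{MISR}. We do not prove this. In that direction we obtain only one inequality, in Corollary \ref{co:adg}.

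Section II describes the model. Section III contains the comparison with the lattice, and Section IV its applications. Section V gives numerical values, and Section VI concludes the paper.

\section{System Model and Packing Ratio}
\subsection{System Model}
We take the hard-core distance as the unit of length. A \emph{hard-core pattern} is a nonempty set $\varphi\subset\R^2$ whose points are at mutual distances at least $1$. The closed Voronoi cell of $x\in\varphi$ is denoted by $V_x$.

All BSs transmit at unit power. A user at $z$ is served by a nearest BS $x_0$, at the \emph{link distance}
\[ r_\varphi(z)\triangleq\min_{x\in\varphi}\|z-x\|. \]
With path loss exponent $\alpha>2$ and noise power $W\ge0$,
\[
{\rm SINR}_z=\frac{h_0\,r_\varphi(z)^{-\alpha}}{W+I_z},\qquad
I_z=\sum_{x\in\varphi\setminus\{x_0\}}h_x\|z-x\|^{-\alpha}.
\]
The fading variables are independent and positive. Those of the interferers are identically distributed with finite mean. The conditional success probability is
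\[ p_\varphi(z,\theta)\triangleq\P({\rm SINR}_z>\theta),\qquad\theta>0, \]
where the probability is over the fading only. We consider two fading models.
\begin{enumerate}
\item[(A)] $\alpha>2$ is arbitrary, the interferers do not fade ($h_x=1$), and $h_0$ has any distribution.
\item[(B)] $2<\alpha\le4$, the variable $h_0$ is a mixture of exponential variables, and the $h_x$ are generalized gamma convolutions. The latter means that $\E e^{-bh_x}=e^{-\chi(b)}$ with
\begin{equation}\label{ggc}
\chi(b)=c_0b+\int_{(0,\infty)}\log(1+b/\sigma)\,\nu(d\sigma)
\end{equation}
for some $c_0\ge0$ and some measure $\nu\ge0$.
\end{enumerate}
Model (B) includes Rayleigh fading on all links; see Section \ref{sec:fading} for further cases.

\subsection{Packing Ratio}
Let $\Lambda$ be the triangular lattice of unit spacing that contains the origin $o$. The cell $\Vt$ of $o$ is a regular hexagon of area $\sqrt3/2$. The vertices of the cells of $\Lambda$ are called \emph{corners}. Their link distance is
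\[ R\triangleq1/\sqrt3. \]
Let $\Phi$ be a stationary point process of intensity $\lambda$ that is almost surely a hard-core pattern. Neither isotropy nor mixing is assumed. Its success probability is $\Pc(\theta)\triangleq\E\,p_\Phi(o,\theta)$. The superscript $\triangle$ refers to the uniformly translated lattice $\Lambda$, with the same fading and noise.

\begin{definition}[Packing ratio]
The packing ratio of $\Phi$ is $\eta\triangleq\lambda\sqrt3/2$, its intensity divided by that of $\Lambda$.
\end{definition}
We have $\eta\le1$ by the planar packing theorem, which is also the case $F\equiv1$ of Theorem \ref{th:cell}. For a general hard-core distance $d$, the packing ratio is $\lambda d^2\sqrt3/2$.

\section{Comparison with the Triangular Lattice}
\subsection{An Order Between User Locations}
The link distance alone does not determine the interference, even in the lattice. We supplement it by the distance to the nearest place that is far from all BSs. The \emph{holes} of $\varphi$ are the points of the closed set
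\[ H_\varphi\triangleq\{z\in\R^2: r_\varphi(z)\ge R\}, \]
and $s_\varphi(z)$ denotes the distance from $z$ to $H_\varphi$. The holes of $\Lambda$ are its corners.

\begin{definition}[Domination]
A location $z$ in $\varphi$ is dominated by a location $y$ in $\Lambda$, written $z\preceq y$, if
\[ r_\varphi(z)\ge r_\Lambda(y)\quad\text{and}\quad s_\varphi(z)\le s_\Lambda(y). \]
\end{definition}

To compute $s_\varphi$, fix $x\in\varphi$. Each other BS $x'$ with $\|x'-x\|<2R$ \emph{blocks} the unit vectors $\omega$ for which $\|x+R\omega-x'\|<R$. These form an open arc, centered at the direction of $x'-x$, with half-angle
\[ \beta=\arccos\frac{\|x'-x\|}{2R}\in(0,\pi/6]. \]
We have $\beta=\pi/6$ exactly if $\|x'-x\|=1$. A direction that lies in no arc is \emph{free}. Let $\psi=\psi_x(\omega)$ be the angular distance from $\omega$ to the set of free directions. Let $\beta$ be the half-angle of the arc containing $\omega$, with $\beta=0$ if $\omega$ is free, and put
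\begin{equation}\label{exit}
\varrho(\psi,\beta)\triangleq\frac{R}{\cos\psi+\tan\beta\,\sin\psi}.
\end{equation}
In $\Lambda$, there are six arcs with $\beta=\pi/6$, and the free directions point to the corners.

\begin{lemma}\label{le:geo}
Let $\varphi$ be a hard-core pattern and $x\in\varphi$.
\begin{enumerate}
\item The arcs are pairwise disjoint, so $\psi\le\beta\le\pi/6$. If $\omega$ is free, then $x+R\omega\in H_\varphi\cap V_x$.
\item For $0\le\rho\le R$, the point $z=x+\rho\omega$ lies in $V_x$ if and only if $\rho\le\varrho(\psi,\beta)$.
\item In that case, $z$ has a nearest hole at distance $R$ from $x$, and
\begin{align}
s_\varphi(z)^2&=\rho^2+R^2-2\rho R\cos\psi,\label{sform}\\
s_\varphi(z)^2&\le R^2-\rho^2.\label{thales}
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app:geo}.
\end{proof}

\subsection{Main Results}
The key property of domination is that it can be maintained while both users move by the same distance.

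\begin{lemma}\label{le:move}
Let $z_0\preceq y_0$.
\begin{enumerate}
\item If $z_0\notin\varphi$ and $y_0$ is not a corner, there is an isometry $T$ of the plane with $Tz_0=y_0$ and $z\preceq Tz$ for all $z$ near $z_0$.
\item Otherwise, $y_0$ is a corner or a point of $\Lambda$, and for every small $\rho>0$ there is a $y$ with $\|y-y_0\|=\rho$ that dominates every $z$ with $\|z-z_0\|=\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix \ref{app:move}.
\end{proof}

It follows that domination is respected by the heat equation, and hence by all mixtures of Gaussians. Let $\K$ be the class of functions
\begin{equation}\label{mix}
f(r)=\int_{(0,\infty)}e^{-r^2/(4t)}\mu(dt),\qquad\mu\ge0,
\end{equation}
that are finite for $r>0$. By Bernstein's theorem, these are the completely monotone functions of $r^2$ that vanish at infinity. Examples are $r^{-\alpha}$, $(1+r^2)^{-\alpha/2}$, and $\exp(-tr^\gamma)$ for $t>0$ and $0<\gamma\le2$ \cite[Ch.~XIII]{Feller}.

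\begin{theorem}\label{th:point}
Let $\varphi$ be a hard-core pattern, $f\in\K$ and $z\preceq y$.
\begin{enumerate}
\item We have
\begin{equation}\label{point}
\sum_{x\in\varphi}f(\|z-x\|)\le\sum_{x\in\Lambda}f(\|y-x\|).
\end{equation}
If $r_\varphi(z)=r_\Lambda(y)$, this remains true when the term of the serving BS is deleted on each side.
\item Suppose that $f\neq0$, that $z\notin\varphi$, and that $y$ is not a corner. If the two sides of \eqref{point} are equal and finite, then $\varphi$ is congruent to $\Lambda$.
\item For every continuous non-decreasing $w\ge0$,
\begin{multline}\label{dual}
\int_{\R^2}w(r_\varphi(z'))f(\|z-z'\|)\,dz'\\
\ge\int_{\R^2}w(r_\Lambda(y'))f(\|y-y'\|)\,dy'.
\end{multline}
\end{enumerate}
\end{theorem}
\begin{proof}
See Appendix \ref{app:point}.
\end{proof}

Two further steps lead from interference to coverage. The first one accounts for the fading.

\begin{lemma}\label{le:fade}
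Let $z\preceq y$ and $r_\varphi(z)=r_\Lambda(y)>0$. Under (A) or (B),
\[ p_\varphi(z,\theta)\ge p_\Lambda(y,\theta)\quad\text{for all }\theta>0. \]
Under (B), moreover, $\E e^{-bI_z}\ge\E e^{-bI_y}$ for all $b>0$, where $I_y$ is the interference in $\Lambda$.
\end{lemma}
\begin{proof}
Under (A), apply Theorem \ref{th:point} with $f(r)=r^{-\alpha}$. For (B), we use the identity
\[
\log\Big(1+\frac{k^2}{q^2}\Big)=2\int_0^\infty e^{-qt}\,\frac{1-\cos kt}{t}\,dt,\qquad q>0,
\]
which is verified by differentiating in $k$. Put $q=r^{\alpha/2}$. Since $\alpha\le4$, each function $\exp(-tr^{\alpha/2})$ is in $\K$, and hence so is $\log(1+k^2r^{-\alpha})$. By \eqref{ggc}, $f_b(r)\triangleq\chi(br^{-\alpha})$ is in $\K$ as well. Now
\[ \E e^{-bI_z}=\exp\Big(-\sum_{x\in\varphi\setminus\{x_0\}}f_b(\|z-x\|)\Big), \]
so Theorem \ref{th:point} gives the second claim. Finally, $\P(h_0>q)=\int e^{-bq}m_0(db)$ for a probability measure $m_0$ on $(0,\infty)$. With $r=r_\varphi(z)$,
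\begin{equation}\label{pmix}
p_\varphi(z,\theta)=\int e^{-b\theta r^\alpha W}\,\E e^{-b\theta r^\alpha I_z}\,m_0(db),
\end{equation}
and the first claim follows.
\end{proof}

The second step shows that every cell contains enough dominated locations.

\begin{lemma}\label{le:area}
Let $x\in\varphi$, and let $A$ on $V_x$ and $B$ on $\Vt$ be non-negative measurable functions. Suppose that $A(z)\ge B(y)$ whenever $z\preceq y$ and $\|z-x\|=\|y\|>0$. Then
\[ \int_{V_x}A(z)\,dz\ge\int_{\Vt}B(y)\,dy. \]
\end{lemma}
\begin{proof}
See Appendix \ref{app:area}.
\end{proof}

We can now compare entire cells.

\begin{theorem}\label{th:cell}
Assume (A) or (B). For every hard-core pattern $\varphi$, every $x\in\varphi$, every $\theta>0$ and every non-decreasing $F:[0,1]\to[0,\infty)$,
\begin{equation}\label{cell}
\int_{V_x}F(p_\varphi(z,\theta))\,dz\ge\int_{\Vt}F(p_\Lambda(y,\theta))\,dy.
\end{equation}
Under (B) and for $F(p)=p$, equality for one cell and one threshold implies that $\varphi$ is congruent to $\Lambda$.
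\end{theorem}
\begin{proof}
The inequality follows from Lemmas \ref{le:fade} and \ref{le:area}. If equality holds for $F(p)=p$, then \eqref{polar} in Appendix \ref{app:area} shows that $p_\varphi(z,\theta)=p_\Lambda(y,\theta)$ for some pair $z\preceq y$ with a common link distance in $(0,R)$. By \eqref{pmix}, equality then holds in \eqref{point} for some $f_b$. The sums are finite since $\chi(b)\le b\,\E h_x$. Part 2 of Theorem \ref{th:point} applies.
\end{proof}

For $F(p)=p$, the left side of \eqref{cell} is the expected area that $x$ covers. Averaging over the cells gives our main result.

\begin{theorem}\label{th:env}
Assume (A) or (B). Every stationary hard-core process with packing ratio $\eta$ satisfies
\begin{equation}\label{env}
\Pc(\theta)\ge\eta\,\Pt(\theta)\quad\text{for all }\theta>0.
\end{equation}
For every $\eta\in(0,1]$, there is a sequence of such processes whose success probabilities converge to $\eta\Pt(\theta)$ for all $\theta>0$.
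\end{theorem}
\begin{proof}
Let $\E^o$ denote the Palm expectation. By the Campbell--Mecke theorem \cite{book} and \eqref{cell},
\begin{align}
\E F(p_\Phi(o,\theta))&=\lambda\,\E^o\int_{V_o}F(p_\Phi(z,\theta))\,dz\nonumber\\
&\ge\frac{\eta}{|\Vt|}\int_{\Vt}F(p_\Lambda(y,\theta))\,dy.\label{palm}
\end{align}
The choice $F(p)=p$ gives \eqref{env}. The sequence is constructed in Appendix \ref{app:sharp}.
\end{proof}

With $F=\mathbf 1_{(q,1]}$, \eqref{palm} says that the meta distribution $\P(p_\Phi(o,\theta)>q)$ \cite{Meta} is at least $\eta$ times that of the lattice, for all $\theta$ and $q$.

\subsection{Special Cases - Fading Types}\label{sec:fading}
Gamma and log-normal variables and their independent products are generalized gamma convolutions \cite[Ch.~5]{Bondesson}. In (B), the interferers may therefore have Nakagami-$m$ fading for any $m$, log-normal shadowing, or the composite fading of \cite{GH}.

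The serving link in (B) may have Rayleigh fading multiplied by any independent shadowing variable. This includes Nakagami-$m$ fading with $m<1$, because a gamma variable of shape $m<1$ is the product of an exponential variable and an independent beta variable.

For Rayleigh fading with unit mean on all links and $\alpha>4$, Jensen's inequality shows that $p_\varphi(z,\theta)$ is at least its value under (A) with the same $h_0$. Hence \eqref{cell} and \eqref{env} hold with the right sides evaluated under (A), although they are then no longer sharp.

\subsection{Special Cases - Point Processes}
The Mat\'ern hard-core process of type II with hard-core distance $d$ and parent intensity $\lambda_{\rm b}$ has
\[ \eta=\frac{\sqrt3}{2\pi}\big(1-e^{-\lambda_{\rm b}\pi d^2}\big). \]
A triangular lattice whose points are displaced by at most $\epsilon<1/2$ times its spacing, in any stationary manner, has $\eta=(1-2\epsilon)^2$ with respect to the distance $1-2\epsilon$ times the spacing.

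For sparse processes such as the first one, \eqref{env} is informative mainly at high thresholds. Corollary \ref{co:link} below also applies to the users far from their BSs, whom \eqref{env} ignores.

\section{Applications}
\subsection{Link-Level Guarantees}
Define the interference-to-signal ratio without fading as
\[ \isr_\varphi(z)\triangleq r_\varphi(z)^\alpha\sum_{x\in\varphi\setminus\{x_0\}}\|z-x\|^{-\alpha}, \]
and let
\[
Z_\alpha\triangleq\sum_{x\in\Lambda\setminus\{o\}}\|x\|^{-\alpha},\qquad
J_\alpha\triangleq\frac{1-3^{-\alpha/2}}{2}\,Z_\alpha-1.
\]
The points of $\Lambda$ and the corners together form a triangular lattice of spacing $R$. The corners are two cosets of $\Lambda$, exchanged by $x\mapsto-x$. The total power received at a corner is therefore $(R^{-\alpha}-1)Z_\alpha/2$, so $J_\alpha$ is the ISR at a corner.

\begin{corollary}\label{co:link}
Let $\alpha>2$, let $\varphi$ be a hard-core pattern, and put $r=r_\varphi(z)$.
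\begin{enumerate}
\item If $r\le1/2$ and $e$ is a unit vector in $\Lambda$, then
\[
\sum_{x\in\varphi\setminus\{x_0\}}\|z-x\|^{-\alpha}\le\sum_{x\in\Lambda\setminus\{o\}}\|re-x\|^{-\alpha}.
\]
\item For every $r$,
\[ \isr_\varphi(z)\le\max\{1,r/R\}^{\alpha}(1+J_\alpha)-1. \]
\end{enumerate}
The lattice attains the first bound for every $r\le1/2$ and the second one for $r=R$.
\end{corollary}
\begin{proof}
The point $re$ has $\psi=\pi/6$, so $z\preceq re$ by \eqref{sform}. This proves the first bound. If $r\ge R$, then $z$ is dominated by a corner, and \eqref{point} gives the second bound. If $0<r<R$, dilate $\varphi$ about $z$ by the factor $R/r$. The result is a hard-core pattern with the same ISR at $z$ and link distance $R$.
\end{proof}

Thus the customary evaluation of the signal-to-interference ratio at the corner of a hexagonal cell is a guarantee for all users within distance $R$ of their BS, in every hard-core network. The first bound can also be applied to the BSs that share a channel or a time slot, with the reuse distance as the unit of length.

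\subsection{Deployment Gain}
The deployment gain of \cite{GH} at the target success probability $p_{\rm t}$ is
$G(p_{\rm t})=\Pc^{-1}(p_{\rm t})/(\Pc^{\rm PPP})^{-1}(p_{\rm t})$.
Under (A) or (B), Theorem \ref{th:env} gives
\[
G(p_{\rm t})\ge\frac{(\Pt)^{-1}(p_{\rm t}/\eta)}{(\Pc^{\rm PPP})^{-1}(p_{\rm t})},\qquad 0<p_{\rm t}<\eta.
\]
We next treat the two limits, for Rayleigh fading on all links, $W=0$ and any $\alpha>2$. Put $\delta=2/\alpha$.

\begin{corollary}\label{co:tail}
Every stationary hard-core process satisfies
\[
\liminf_{p_{\rm t}\to0}G(p_{\rm t})\ge\frac1{Z_\alpha}
\bigg(\frac{2\pi\eta}{\sqrt3}\,\Gamma(1+\delta)\,\frac{\pi\delta}{\sin\pi\delta}\bigg)^{\alpha/2}.
\]
\end{corollary}
\begin{proof}
By Section \ref{sec:fading}, $\Pc(\theta)\ge\lambda\int_{\Vt}e^{-\theta\,\isr_\Lambda(y)}dy$. As $y\to o$, we have $\isr_\Lambda(y)\sim Z_\alpha\|y\|^\alpha$. Substituting $y=\theta^{-1/\alpha}y'$ and using Fatou's lemma, we get
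\[ \liminf_{\theta\to\infty}\theta^\delta\Pc(\theta)\ge\lambda\pi\,\Gamma(1+\delta)Z_\alpha^{-\delta}. \]
The formula of \cite{ABG} gives $\theta^\delta\Pc^{\rm PPP}(\theta)\to\sin(\pi\delta)/(\pi\delta)$. Inverting both relations proves the claim.
\end{proof}

At the other end, let $\kappa\triangleq\E\,\isr_\Phi(o)$. If $\kappa$ is finite, then $1-\Pc(\theta)\sim\kappa\theta$ as $\theta\to0$, and the ADG is $\hat G=2/((\alpha-2)\kappa)$ \cite{GH,MISR}.

\begin{corollary}\label{co:adg}
Every stationary hard-core process satisfies
\[ \kappa\ge\eta(1+\kappa^\triangle)-1. \]
If all link distances are almost surely at most $r_{\rm c}$, then
\[ \kappa\le\eta\kappa^\triangle+(1-\eta)J^*,\qquad J^*\triangleq(r_{\rm c}/R)^\alpha(1+J_\alpha)-1. \]
\end{corollary}
\begin{proof}
By the Campbell--Mecke theorem,
\[ 1+\kappa=\lambda\,\E^o\int_{\R^2}r_\Phi(z)^\alpha\|z\|^{-\alpha}dz. \]
Every BS is dominated by the point $o$ of $\Lambda$, by \eqref{sform}. Hence \eqref{dual} shows that the integral is at least $|\Vt|(1+\kappa^\triangle)$.

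For the second bound, note that $r_{\rm c}\ge R$ because holes exist. By Corollary \ref{co:link}, $A=J^*-\isr_\Phi$ and $B=J^*-\isr_\Lambda$ are non-negative, and by Theorem \ref{th:point} they satisfy the hypothesis of Lemma \ref{le:area}. Averaging as in \eqref{palm} yields $J^*-\kappa\ge\eta(J^*-\kappa^\triangle)$.
\end{proof}

\subsection{Average Ergodic Rate}
For the rate $\bar\gamma\triangleq\E\ln(1+{\rm SINR}_o)$, the serving link may have any fading. In particular, the next result covers Nakagami-$m$ and composite fading on all links for every $m$.

\begin{corollary}
Assume (A), or (B) without the condition on $h_0$. Then $\bar\gamma\ge\eta\bar\gamma^\triangle$.
\end{corollary}
\begin{proof}
As in \cite{Hamdi}, Frullani's integral shows that the rate at a location $z$ with link distance $r$ is
\[
\int_0^\infty\big(1-\E e^{-bh_0r^{-\alpha}}\big)e^{-bW}\,\E e^{-bI_z}\,\frac{db}{b}.
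\]
The comparison of Laplace transforms in Lemma \ref{le:fade} does not involve $h_0$, and under (A) it is immediate from Theorem \ref{th:point}. Apply Lemma \ref{le:area} and average as in \eqref{palm}.
\end{proof}

\section{Numerical Values}
No simulation is needed to evaluate the following bounds. For $\alpha=4$, the Epstein zeta function of $\Lambda$ gives $Z_4=6\zeta(2)L(2,\chi_{-3})\approx7.7111$. The midpoints of the cell edges form three equivalent cosets of $\Lambda$ in $\Lambda/2$, so the total power received there is $5Z_4$. At a corner it is $4Z_4$.

Table \ref{tab} lists the resulting largest possible interference. It also shows the bound of \cite[Cor.~1]{FBR}, which in our units is
\[ \frac{8\pi}{3\sqrt3}\,t^{-3}+\frac{4\pi}{\sqrt3}\,t^{-2},\qquad t=\max\{r,1-r\}. \]

\begin{table}[h]
\caption{Largest interference at link distance $r$ ($\alpha=4$, no fading).}
\label{tab}
\centering
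\begin{tabular}{|c|c|c|c|}\hline
$r$ & Exact maximum & Bound in \cite{FBR} & Gap\\\hline
$0$ & $Z_4\approx7.71$ & $12.09$ & $2.0$ dB\\\hline
$1/2$ & $5Z_4-16\approx22.56$ & $67.72$ & $4.8$ dB\\\hline
$1/\sqrt3$ & $4Z_4-9\approx21.84$ & $46.90$ & $3.3$ dB\\\hline
\end{tabular}
\end{table}

Since $J_4\approx2.427$, every user within distance $R$ of its BS has a signal-to-interference ratio of at least $-3.86$ dB without fading. The right side of Corollary \ref{co:tail} is about $3.307\,\eta^2$. Hence every hard-core network with $\eta\ge0.55$ outperforms the PPP at all sufficiently high thresholds.

\section{Conclusions}
A minimum distance between BSs is enough to bound the whole SINR distribution, and the optimal bound is the distribution of the triangular lattice multiplied by the packing ratio. The bound holds cell by cell and requires no knowledge of the point process. It rests on a comparison of the interference at pairs of locations.

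We have not obtained the sharp envelope for fading interferers with $\alpha>4$, or for fading interferers combined with Nakagami parameter $m>1$ on the serving link. The bounded path loss $(1+r^\alpha)^{-1}$ of \cite{GH} is not in $\K$ and is not covered. The upper envelope, conjecturally also given by the triangular lattice, remains to be determined.

\appendices
\section{Proof of Lemma \ref{le:geo}}\label{app:geo}
\begin{proof}
1) Suppose that $\omega$ is blocked by two different BSs $x'$ and $x''$, and let $q=x+R\omega$. Two of the three points $x,x',x''$ are seen from $q$ at an angle of at most $2\pi/3$. Their distances $r_1,r_2$ from $q$ are at most $R$ and not both equal to $R$. Their squared mutual distance is then at most
\[ r_1^2+r_2^2+r_1r_2<3R^2=1, \]
which is impossible. So the arcs are disjoint. Since they are open, their endpoints are free, and $\psi\le\beta$. If $\omega$ is free, no BS is closer than $R$ to $x+R\omega$. This point is therefore a hole and lies in $V_x$.

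2) If $\omega$ is free, the convex set $V_x$ contains the whole segment from $x$ to $x+R\omega$. Otherwise let $x'$ block $\omega$, and let $a,a'$ be the two points at distance $R$ from both $x$ and $x'$. They correspond to the endpoints of the arc, so they lie in $H_\varphi\cap V_x$. The chord $[a,a']$ lies in $V_x$ and on the bisector of $x$ and $x'$. Hence the ray in direction $\omega$ leaves $V_x$ on this chord, at the distance $R\cos\beta/\cos(\beta-\psi)=\varrho(\psi,\beta)$.

3) If $\omega$ is free, then $x+R\omega$ is a nearest hole, since no hole is closer than $R$ to $x$. So $s_\varphi(z)=R-\rho$, which gives both formulas.

Otherwise let $a$ be the endpoint nearer to $z$, and $\bar x=(x+x')/2$. Then $z$ lies in the right triangle with vertices $x,\bar x,a$, and hence in the convex hull of $x,x',a$. For any hole $q$, the function
\[ c\mapsto\|q-c\|^2-\|a-c\|^2 \]
is affine and non-negative at $x$, $x'$ and $a$. It is thus non-negative at $z$, so $a$ is a nearest hole. The law of cosines gives \eqref{sform}. The right triangle is contained in the disk with diameter $[x,a]$, which gives \eqref{thales}.
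\end{proof}

\section{Proof of Lemma \ref{le:move}}\label{app:move}
\begin{proof}
Write $r=r_\varphi(z_0)$, $s=s_\varphi(z_0)$, $r'=r_\Lambda(y_0)$ and $s'=s_\Lambda(y_0)$, so that $r\ge r'$ and $s\le s'$. The corners are the centers of the equilateral triangles of $\Lambda$, and the nearest corners of a point are the centers of the triangles that contain it.

We start with part 2. If $y_0$ is a corner, then $s=s'=0$, so $z_0$ is a hole. Move from $y_0$ by $\rho$ toward a nearest lattice point, and call the new point $y$. For $\|z-z_0\|=\rho$,
\[ r_\Lambda(y)=R-\rho\le r_\varphi(z),\qquad s_\Lambda(y)=\rho\ge s_\varphi(z). \]
If $z_0\in\varphi$, then $r'=0$, so $y_0\in\Lambda$. Move from $y_0$ by $\rho<1/2$ toward a neighboring lattice point. The new point $y$ has link distance $\rho$ and $\psi=\pi/6$. By \eqref{sform}, it dominates every $z$ with $\|z-z_0\|=\rho$.

For part 1, we have $r>0$, $r'<R$ and $s'>0$. It suffices to find an isometry $T$ with $Tz_0=y_0$ and the following properties.
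\begin{enumerate}
\item[(i)] If $r=r'$, then $T$ maps every nearest BS of $z_0$ into $\Lambda$.
\item[(ii)] If $s=s'$, then $T^{-1}$ maps every nearest corner of $y_0$ into $H_\varphi$.
\end{enumerate}
Indeed, a strict inequality $r>r'$ or $s<s'$ persists by continuity. For $z$ near $z_0$, the nearest BSs of $z$ are among those of $z_0$, so (i) implies $r_\Lambda(Tz)\le r_\varphi(z)$. Likewise the nearest corners of $Tz$ are among those of $y_0$, so (ii) implies $s_\varphi(z)\le s_\Lambda(Tz)$. We distinguish three cases.

\emph{Case 1: $r=r'$, and $z_0$ has two nearest BSs $x$ and $x'$.}
Since $r<R$, the point $z_0$ lies in the interior of the chord $[a,a']$ of Appendix \ref{app:geo}. Thus $\psi>0$ and $r=\varrho(\psi,\beta)$. There is no third nearest BS, because the arcs are disjoint. Let $\psi'$ be the angle of $y_0$ with respect to a nearest lattice point. By \eqref{sform}, $s\le s'$ gives $\psi\le\psi'$. By Lemma \ref{le:geo} and \eqref{exit},
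\[ r=r'\le\varrho(\psi',\pi/6)\le\varrho(\psi,\pi/6)\le\varrho(\psi,\beta)=r. \]
Equality holds throughout. Hence $\beta=\pi/6$, i.e., $\|x-x'\|=1$, and $y_0$ lies on the cell edge between two adjacent lattice points, at distance $r$ from both. Let $T$ map $x$ and $x'$ to these two points and $z_0$ to $y_0$. Then (i) holds. The nearest corners of $y_0$ are among the endpoints $Ta$ and $Ta'$ of that edge, so (ii) holds.

\emph{Case 2: $s=s'$, and $y_0$ has more than one nearest corner.}
Then $y_0$ lies on a segment joining two adjacent lattice points, so $r'\le1/2$ and
\[ s^2=s'^2=(1/2-r')^2+1/12. \]
Since $s>0$, we have $r<R$, and \eqref{thales} gives $r\le1/2$. By \eqref{sform} and $\psi\le\pi/6$,
\[ s^2\le(1/2-r)^2+1/12. \]
As $r'\le r\le1/2$ and $r>0$, this forces $r=r'$ and $\psi=\pi/6$. So $z_0$ lies on a segment $[x,x']$ joining two BSs at distance $1$, at distance $r$ from $x$. Let $T$ map this segment onto the segment through $y_0$, with $Tz_0=y_0$. The nearest BSs of $z_0$ are among $x$ and $x'$, and the nearest corners of $y_0$ are $Ta$ and $Ta'$. Hence (i) and (ii) hold.

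\emph{Case 3: neither of the above.}
If $r=r'$, then $z_0$ has a unique nearest BS $x$, and we need only map it to a nearest lattice point $\xi$ of $y_0$. If $s=s'$, then $y_0$ has a unique nearest corner $c$, and we need only map a nearest hole $a$ of $z_0$ to it. Each requirement alone can be met together with $Tz_0=y_0$, since the corresponding distances agree. If both $r=r'$ and $s=s'$, part 3 of Lemma \ref{le:geo} lets us take $\|a-x\|=R$, and it shows that $\|c-\xi\|=R$. The triangles $(z_0,x,a)$ and $(y_0,\xi,c)$ then have equal sides, and one isometry meets both requirements.
\end{proof}

\section{Proof of Theorem \ref{th:point}}\label{app:point}
\begin{proof}
\emph{A maximum principle.}
Let $u$ and $U$ be smooth solutions of $\partial_tu=\Delta u$ on $\R^2\times(0,\infty)$, where $U(\cdot,t)$ is invariant under all symmetries of $\Lambda$. For pairs $z\preceq y$, put
\[ D(z,y,t)=u(z,t)-U(y,t). \]
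Suppose that $\limsup D\le0$ as $t\to0$, uniformly over these pairs, and also as $\|z\|\to\infty$, uniformly in $y$ and in bounded $t$. We claim that $D\le0$ for all $z\preceq y$ and $t>0$.

If not, there are $\epsilon,\tau>0$ such that $D-\epsilon t$ has a positive supremum over $z\preceq y$ and $0<t\le\tau$. The relation $\preceq$ is closed, and by periodicity $y$ may be restricted to $\Vt$. So the supremum is attained at some $(z_0,y_0,t_0)$. At this point,
\begin{equation}\label{dt}
\partial_tu(z_0,t_0)-\partial_tU(y_0,t_0)\ge\epsilon.
\end{equation}

Fix $t=t_0$ and a small $\rho>0$. By Lemma \ref{le:move}, each $z$ on the circle $\|z-z_0\|=\rho$ is dominated by a point $y(z)$, and maximality gives
\begin{equation}\label{loc}
u(z)-u(z_0)\le U(y(z))-U(y_0).
\end{equation}
The average of the left side over the circle is $\frac14\rho^2\Delta u(z_0)+O(\rho^3)$. The average of the right side is $\frac14\rho^2\Delta U(y_0)+O(\rho^3)$. In part 1 of Lemma \ref{le:move}, this holds because $y(z)=Tz$ runs through the circle of radius $\rho$ about $y_0$. In part 2, it holds because $U$ is invariant under the rotation by $2\pi/3$ about $y_0$, so that its gradient vanishes there and its Hessian is a multiple of the identity.

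Hence \eqref{loc} gives $\Delta u(z_0)\le\Delta U(y_0)$. This contradicts \eqref{dt} and the heat equation, and the claim is proved.

\emph{Part 1.}
Let $g_t(r)=(4\pi t)^{-1}e^{-r^2/(4t)}$ and
\[
u(z,t)=\sum_{x\in\varphi}g_t(\|z-x\|),\quad U(y,t)=\sum_{x\in\Lambda}g_t(\|y-x\|).
\]
First let $\varphi$ consist of $N<\infty$ points. Then $u\to0$ as $\|z\|\to\infty$, uniformly in $t$, while $U\ge0$. All BSs except a nearest one are at distance at least $1/2$ from $z$. So for $z\preceq y$,
\[
D\le g_t(r_\varphi(z))+Ng_t(1/2)-g_t(r_\Lambda(y))\le Ng_t(1/2),
\]
which tends to $0$ as $t\to0$. The maximum principle gives
\begin{equation}\label{gauss}
u(z,t)\le U(y,t)\quad\text{for all }z\preceq y,\ t>0.
\end{equation}

Removing BSs can only increase $r_\varphi$ and decrease $s_\varphi$, so it preserves $z\preceq y$. Thus \eqref{gauss} extends to infinite $\varphi$ by monotone convergence. Integrating it against $4\pi t\,\mu(dt)$ gives \eqref{point}. If the link distances agree, we can subtract the two equal serving terms in \eqref{gauss} before integrating.

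\emph{Part 2.}
Equality in \eqref{point} implies $u(z,t_0)=U(y,t_0)$ for some $t_0>0$. Let $T$ be the isometry of Lemma \ref{le:move} for the pair $(z,y)$. By \eqref{gauss}, $U(Tz',t)-u(z',t)$ is a non-negative solution of the heat equation for $z'$ in a disk about $z$, and it vanishes at $(z,t_0)$. By the strong maximum principle, it vanishes on the disk for $0<t\le t_0$. It is real analytic in $z'$, so it vanishes on the whole plane for these $t$. Letting $t\to0$, we obtain $T\varphi=\Lambda$.

\emph{Part 3.}
By monotone convergence, we may replace $w(r)$ by $w(\min\{r,k\})$ for a constant $k$. Let $u$ and $U$ now be the bounded solutions with initial data $-w(r_\varphi)$ and $-w(r_\Lambda)$, and let $\varphi$ be finite.

The initial data are bounded and uniformly continuous, so they are attained uniformly as $t\to0$. They satisfy $-w(r_\varphi(z))\le-w(r_\Lambda(y))$ for $z\preceq y$. As $\|z\|\to\infty$, we have $u\to-w(k)\le U$, uniformly in bounded $t$. The maximum principle gives $u(z,t)\le U(y,t)$ for $z\preceq y$. This extends to infinite $\varphi$ by exhausting it with finite subsets and using dominated convergence. Changing signs and integrating against $4\pi t\,\mu(dt)$ gives \eqref{dual}.
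\end{proof}

\section{Proof of Lemma \ref{le:area}}\label{app:area}
\begin{proof}
Let $\beta_1,\beta_2,\ldots$ be the half-angles of the arcs of $x$. They are at most $\pi/6$, and $\sum_j2\beta_j\le2\pi$ since the arcs are disjoint. For a uniformly distributed direction $\omega$ and $0\le t\le\pi/6$,
\begin{align*}
\P(\psi_x(\omega)>t)&=\frac1\pi\sum_j\max\{\beta_j-t,0\}\\
&\le\frac1\pi\sum_j\beta_j\Big(1-\frac{6t}\pi\Big)\le1-\frac{6t}\pi.
\end{align*}
For the point $o$ of $\Lambda$, this probability equals $1-6t/\pi$. Hence there is a pair $(\omega,\omega')$ of directions, each uniformly distributed, such that the angle $\psi$ of $\omega$ in $\varphi$ is almost surely at most the angle $\psi'$ of $\omega'$ in $\Lambda$.

Let $\rho>0$ and $y=\rho\omega'\in\Vt$. Then $\rho\le R$ and
\[ \rho\le\varrho(\psi',\pi/6)\le\varrho(\psi,\pi/6)\le\varrho(\psi,\beta). \]
By Lemma \ref{le:geo}, $z=x+\rho\omega$ lies in $V_x$. It has the same link distance as $y$, and $z\preceq y$ by \eqref{sform}. In polar coordinates,
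\begin{align}
\int_{V_x}A&\ge2\pi\int_0^R\E\big[A(x+\rho\omega)\mathbf 1_{\Vt}(\rho\omega')\big]\rho\,d\rho\nonumber\\
&\ge2\pi\int_0^R\E\big[B(\rho\omega')\mathbf 1_{\Vt}(\rho\omega')\big]\rho\,d\rho=\int_{\Vt}B.\label{polar}
\end{align}
\end{proof}

\section{Sharpness in Theorem \ref{th:env}}\label{app:sharp}
\begin{proof}
For $\eta=1$, take the lattice. For $\eta<1$, divide $\Lambda$ into parallel rows, and keep $k_n$ consecutive rows out of every $n$, where $k_n/n\to\eta$. Translate this periodic pattern uniformly over a period. The result is a stationary hard-core process with packing ratio $k_n/n$. Classify the user at $o$ by the row of its nearest point in the full lattice. This row is independent of the position of the user in the corresponding hexagon.

With probability tending to $\eta$, the row is kept and is at least $\sqrt n$ rows away from all removed rows. The serving BS is then the same as in the lattice. The interference differs from that of the lattice by a term whose mean tends to $0$, because $\alpha>2$. So the SINR converges in distribution to that of the lattice. The latter has no atom at $\theta$. Under (B) this holds because $h_0$ has no atoms. Under (A) it holds because $\isr_\Lambda(y)+W\|y\|^\alpha$ is real analytic and non-constant in the interior of $\Vt\setminus\{o\}$. The conditional success probability therefore tends to $\Pt(\theta)$.

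With probability tending to $1-\eta$, the row is at least $\sqrt n$ rows away from all kept rows. The link distance $r$ then tends to infinity. The row of the serving BS contains $\lfloor r\rfloor$ interferers within distance $2r$ of the user, so
\[ {\rm SINR}_o\le\frac{2^\alpha h_0}{h_1+\cdots+h_{\lfloor r\rfloor}}, \]
where $h_1,h_2,\ldots$ are their fading variables. This tends to $0$ in probability.

Thus the success probability tends to $\eta\Pt(\theta)$. A suitable mixture of the two processes with $k_n=\lfloor n\eta\rfloor$ and $k_n=\lceil n\eta\rceil$ has packing ratio exactly $\eta$ and the same limit.
\end{proof}

\end{document}
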